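# Near field of random self-affine metal surfaces at vanishing roughness cutoff: saturation, line shape and statistics of the hot spots relevant to SERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Working from the full Maxwell equations, we determine how the $p$-polarized near field of a one-dimensional Gaussian self-affine metal surface behaves when the lower cutoff of the roughness tends to zero. Slopes and curvatures diverge in this limit, but the field does not. For every Hurst exponent $0<H<1$ and every absorbing metal, all moments of the largest intensity enhancement are bounded independently of the cutoff. On the fractal itself the electric field is almost surely bounded. Near the crests of the profile the field tends to a universal line shape, whose normal intensity at the apex carries the factor $|\epsilon|^2$, while the troughs show no such effect. The probability distribution of the surface enhancement converges together with all its moments. The tail probability of the largest enhancement on the fractal lies between two stretched exponentials. No small-roughness, dipolar or quasi-static approximation is made.

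## I. INTRODUCTION

The detection of single molecules by surface-enhanced Raman scattering (SERS) [1] relies on small regions of very intense electromagnetic (EM) field, the *hot spots*. Since many SERS substrates are fractal, it is natural to ask how large the field enhancement (FE) becomes when the fractality extends to finer and finer scales.

Sánchez-Gil, García-Ramos and Méndez [2] simulated one-dimensional (1D) self-affine metal surfaces with a lower cutoff near 50 nm. They found normally polarized hot spots with intensity FE approaching $10^4$, and a probability density function (PDF) with a long tail. The effect of reducing the cutoff was left open. Their later simulations [3] showed that large, narrow peaks are favored by a smaller cutoff, but simulations cannot decide whether this growth ever stops.

Other work suggests that it might not. Power-law intensity distributions have been reported for fractal clusters [4] and around individual hot spots [5]. The field at a single wedge is in general infinite [6]. The geometry-independent limits on SERS [7,8] require a gap between molecule and metal, and they diverge as it closes.

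In mathematics, bounded fields are known for layered media [9] and for finitely many smooth interfaces, however close together [10,11]. For self-similar fractal interfaces, convergence in energy is known [12]. We have found no pointwise field bound for a random fractal interface.

In this paper we prove that the FE on random 1D self-affine surfaces saturates, and we describe the limit. The mechanism is geometrical. Under magnification a self-affine profile looks like a stack of vertical sheets, and such a stack has no field singularities. We combine the comparison with layered media of Refs. [9–11] with the local nondeterminism method for Gaussian processes [13]. The new steps are their combination, estimates that are uniform through and below the cutoff, and the resulting line shapes and statistics. Section II contains the formulation. The hot spots are treated in Sec. III and their statistics in Sec. IV. Section V gives the conclusions.

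## II. SCATTERING FORMULATION

### A. Geometry and surface model

The metal fills $z<\zeta(x)$. The profile is periodic, and the period, which acts as the upper cutoff, is our unit of length. We take

$$\zeta=\zeta_\xi(x)=\delta\sum_{n\ge1}\frac{F(\xi n)}{n^{H+1/2}}\,(g_n\cos2\pi nx+g_n'\sin2\pi nx),\tag{2.1}$$

where $\delta>0$, $0<H<1$, and $g_n,g_n'$ are independent standard Gaussian variables. The lower cutoff is $\xi\in[0,1]$, and $\zeta_0$ is the fractal, of dimension $2-H$. The filter satisfies $0\le F\le1$, $F\ge1/2$ on $[0,1]$, and $F(t)\to F(0)=1$ as $t\to0$. It decays faster than any power. Sharp and Gaussian cutoffs are both included.

The upper medium has $\epsilon^>>0$, and $\epsilon=\epsilon^</\epsilon^>$ has $\mathrm{Im}\,\epsilon>0$. Put $a=1$ above the surface and $a=1/\epsilon$ below it. The magnetic field $u=H_y$ is the weak solution of

$$\nabla\cdot(a\nabla u)+k^2u=0,\qquad k=\sqrt{\epsilon^>}\,\omega/c,\tag{2.2}$$

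that decays into the metal and, above the roughness, has the form

$$u=e^{i\alpha_0x-i\beta_0z}+\sum_mR_me^{i\alpha_mx+i\beta_mz}.$$

Here $\alpha_m=k\sin\theta_0+2\pi m$ and $\beta_m=(k^2-\alpha_m^2)^{1/2}$. We assume that no order is exactly grazing, $\beta_m\neq0$.

Constants $C,c>0$ may depend on $\epsilon,k,\theta_0,H,\delta,F$ and on fixed exponents. Unless stated otherwise, they do not depend on $\xi$ or on the realization. Angular brackets denote ensemble averages.

Let $h=\max|\zeta|$. The increments of (2.1) have variance at most $C|x-x'|^{2H}$. The inequalities of Dudley and Borell [14] therefore give $\Pr(h>t)\le Ce^{-ct^2}$, and show that $\zeta_\xi\to\zeta_0$ uniformly in probability. For $j\ge1$ the derivative $\zeta^{(j)}$ has variance of order $\xi^{2H-2j}$. From $\max|f|^q\le\int_0^1(|f|^q+q|f|^{q-1}|f'|)\,dx$ we get, for $q\ge2$,

$$\langle\max|\zeta^{(j)}|^q\rangle\le C\xi^{q(H-j)-1}.\tag{2.3}$$

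### B. Electric field and enhancement factors

The electric field, divided by the incident amplitude, is

$$(E_x,E_z)=(a\mathcal D,\mathcal E),\qquad \mathcal D=-\frac ik\,\partial_zu,\quad \mathcal E=\frac ik\,a\,\partial_xu.\tag{2.4}$$

The FE is $\sigma=|E_x|^2+|E_z|^2$. On the dielectric side of a smooth surface it splits into normal and tangential parts, $\sigma=\sigma_n+\sigma_t$. We write $\sigma_{\max}$ for the essential supremum of $\sigma$ over the whole plane. It bounds the surface values, and it is comparable to $G^2$, where $G=\operatorname{ess\,sup}|\nabla u|$.

For a unit vector $e$, with $e^\perp$ its rotation by $90^\circ$, define

$$V^e=(a\,\partial_eu,\ \partial_{e^\perp}u).$$

This pair is continuous across an interface normal to $e$, and $|V^e|$ is comparable to $|\nabla u|$. We abbreviate $V=V^{\hat x}=ik(-\mathcal E,\mathcal D)$. Finally, $\|f\|_r$ is the rms value of $f$ on the disk $B_r$ of radius $r$ about a chosen point $P=(x_P,z_P)$.

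### C. Energy estimate

Multiplying (2.2) by $u^*$, integrating over one period and taking imaginary parts gives

$$\frac{\mathrm{Im}\,\epsilon}{|\epsilon|^2}\int_{\rm metal}|\nabla u|^2+\sum_{\beta_m\ \rm real}\beta_m|R_m|^2=\beta_0.\tag{2.5}$$

Thus $J=(1-a)\nabla u$ is bounded in $L^2$ over a period, whatever the profile. Bounding the polarization by the absorption is also the basis of Ref. [7]. Since $(\nabla^2+k^2)u=\nabla\cdot J$, the Fourier components in $x$ obey

$$u_m''+\beta_m^2u_m=i\alpha_mJ_{x,m}+J_{z,m}'.$$

For the evanescent orders $|\beta_m|^2\ge c(1+\alpha_m^2)$, and a Fourier transform in $z$ bounds their total $H^1$ norm by $C\|J\|_{L^2}$. For the finitely many propagating orders we integrate downward from $z=h$, where (2.5) bounds the data. This gives

$$|u_m|+|u_m'-J_{z,m}|\le C\Big(1+\int_{-h}^h|J_m|\,dz\Big)\le C(1+h)^{1/2}$$

for $|z|\le h$. Below $z=-h$ these orders decay exponentially. Hence, for every center $P$,

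$$\|u\|_1+\|\nabla u\|_1\le CU,\qquad U=(1+h)^{1/2}.\tag{2.6}$$

The same argument without an incident wave gives uniqueness. The values $1$ and $1/\epsilon$ lie in a common open half-plane, so (2.2) is uniformly elliptic after multiplication by a phase. On a strip with exact radiation conditions the problem is therefore coercive up to a compact term, and the Fredholm alternative gives existence for every continuous profile.

The solution also depends continuously on the profile. If profiles converge uniformly, (2.6) and uniqueness give weak local $H^1$ convergence of the fields. Caccioppoli's inequality, applied to their differences, makes this convergence strong.

We shall use Meyers' estimate, in its form for elliptic systems with bounded measurable coefficients [15]. There is a $p_0>2$, depending only on $\epsilon$, such that for $r\le1$

$$\big\||\nabla u|^{p_0/2}\big\|_{r/2}^{2/p_0}\le C(\|\nabla u\|_r+k^2r\|u\|_r).\tag{2.7}$$

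Together with (2.6) and Morrey's inequality, it yields $|u|\le CU$ everywhere.

### D. Comparison with layered media

Let $\bar a$ be any function with values in $\{1,1/\epsilon\}$ that depends only on the coordinate along $e$. Define the misfit and its sum over scales by

$$\mu_e(r)=\inf_{\bar a}\frac{\mathrm{area}(\{a\ne\bar a\}\cap B_r)}{r^2},\qquad S_e(r,R)=\sum_{r<r'\le R}\mu_e(r')^\gamma,$$

where $\gamma=1/2-1/p_0$. Radii are always powers of 2, and rounding to such values affects only constants.

First let $\nabla\cdot(\bar a\nabla v)=0$ in a disk, and put $Q=(\bar a\partial_1v,\partial_2v)$ in coordinates $(y_1,y_2)$ along $e,e^\perp$. The derivatives $\partial_2^jv$ solve the same equation, so Caccioppoli's inequality controls all $\partial_2^jQ$ in $L^2$ on smaller disks. The identities

$$\partial_1Q_1=-\bar a\,\partial_2Q_2,\qquad \partial_1Q_2=\bar a^{-1}\partial_2Q_1$$

then control $\partial_1\partial_2^jQ$. Hence $Q$ and $\partial_2Q$ are bounded, and by the same identities so is $\partial_1Q$. We may subtract from $v$ the solution $A_1\int dy_1/\bar a+A_2y_2$. For any constant vector $A$, therefore [9],

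$$\sup_{B_{r/4}}|\nabla Q|\le Cr^{-1}\|Q-A\|_{r/2}.\tag{2.8}$$

Now let $v=u$ on the boundary of $B_{r/2}$, and test the equation for $u-v$ with $(u-v)^*$. Using Hölder's inequality and (2.7), and optimizing $\bar a$, we obtain

$$\|V^e-Q\|_{r/2}\le C\Gamma(r),\qquad \Gamma(r)=\mu_e(r)^\gamma\|\nabla u\|_r+rU.$$

Let $\bar V(r)$ be the mean of $V^e$ on $B_r$, and let $\Phi(r)=\|V^e-\bar V(r)\|_r$. By (2.8), $\Phi(\theta r)\le C\theta\Phi(r)+C\theta^{-1}\Gamma(r)$ for $\theta\le1/4$. Fixing $\theta$ small enough gives

$$\Phi(\theta r)\le\tfrac12\Phi(r)+C\Gamma(r).\tag{2.9}$$

We also have $|\bar V(\theta r)-\bar V(r)|\le\Phi(r)/\theta$. The quantity $Z(r)=|\bar V(r)-A|+2\Phi(r)/\theta$ is comparable to $\|V^e-A\|_r$, and it satisfies $Z(\theta r)\le Z(r)+C\Gamma(r)$. We iterate this first with $A=0$, where $\|\nabla u\|_r\le CZ(r)$, and then with general $A$. For $r<R\le1$ the results are

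$$\|\nabla u\|_r\le C\exp[CS_e(r,R)]\,(\|\nabla u\|_R+RU),\tag{2.10}$$

$$\|V^e-A\|_r\le C\big[\|V^e-A\|_R+GS_e(r,R)+RU\big].\tag{2.11}$$

For $k=0$ the terms $RU$ are absent and $R$ is unrestricted.

## III. LOCAL FIELD ENHANCEMENT: HOT SPOTS

By (2.10), the field can grow without bound only if the misfit fails to be summable over scales. This is what happens at a wedge, where the misfit is the same at every scale. We now show that it is summable at all points of a self-affine surface simultaneously.

### A. Scales above the cutoff

Take $\bar a(x)=a(x,z_P)$, the horizontal section through $P$. Within $B_r$, it differs from $a$ only at abscissas in the set

$$Y=\{x:\ |x-x_P|\le r,\ |\zeta(x)-z_P|\le r\}.$$

Hence $\mu_{\hat x}(r)\le2|Y|/r\le2T(r)$, where $T(r)=\sup_P|Y|/r$.

Let $0<\eta\le(1-H)/2$, $r\le1/8$, $m\geq1$ and $\Delta=r^{1+\eta}/4m$. Choose $O(1/r)$ intervals of length $4r$ such that, modulo the period, every interval of length $2r$ lies in one of them.

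Suppose that $T(r)>r^\eta$, and pick points $x_0,\dots,x_m$ successively from a set $Y$ with $|Y|>r^{1+\eta}$. Each point excludes a length $2\Delta$. One of the intervals therefore contains a set of $(m+1)$-tuples, of measure at least $(r^{1+\eta}/2)^{m+1}$, with

$$|x_i-x_j|\ge\Delta\ \ (i\neq j),\qquad|\zeta(x_i)-\zeta(x_0)|\le2r.$$

Let $s^2$ be a lower bound for the variance of any $\zeta(x_i)$ conditioned on the other $m$ heights. By successive conditioning, a given separated tuple meets the height condition with probability at most $(2r/s)^m$. Markov's inequality and a sum over the intervals give

$$\Pr[T(r)>r^\eta]\le Cr^{-1}(8r^{-\eta})^{m+1}(2r/s)^m.\tag{3.1}$$

To find $s$, take $\psi=\sum\psi_\ell e^{2\pi i\ell x}$ with frequencies $0<|\ell|\le1/\xi$, with $\psi(x_i)=1$, and with $\psi(x_j)=0$ for $j\ne i$. For any real $t_j$ with $t_i=1$, the Cauchy–Schwarz inequality gives

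$$1=\Big|\sum_\ell\psi_\ell\sum_jt_je^{2\pi i\ell x_j}\Big|^2\le C\,\mathrm{Var}\Big[\sum_jt_j\zeta(x_j)\Big]\sum_\ell|\ell|^{1+2H}|\psi_\ell|^2.\tag{3.2}$$

For an integer $n\geq1$ with $(m+1)n\xi\le1$, choose

$$\psi=\frac1n\sum_{\ell=1}^ne^{2\pi i\ell(x-x_i)}\prod_{j\ne i}\frac{e^{2\pi in_jx}-e^{2\pi in_jx_j}}{e^{2\pi in_jx_i}-e^{2\pi in_jx_j}},\qquad n_j=\min\Big(n,\Big\lfloor\frac1{2|x_i-x_j|}\Big\rfloor\Big).$$

Its frequencies lie in $[1,(m+1)n]$, and each denominator has modulus at least $\min(1,n\Delta)$. By Parseval's identity and (3.2), we may take

$$s=c_mn^{-H}\min(1,n\Delta)^m.$$

Let $r_\xi$ be the largest radius not exceeding $\xi^{1+\eta}$, with $r_\xi=0$ for $\xi=0$. For small $r\ge r_\xi$ the choice $n=\lfloor r^{-1/(1+\eta)}/(2m+2)\rfloor$ is admissible, and it gives $s\ge c_mr^{H+2m\eta}$. The right side of (3.1) is then at most $C_m$ times $r$ to the power

$$m(1-H)-1-(2m^2+m+1)\eta.$$

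Given any $M>0$, we make this power at least $M$ by choosing first $m$ large and then $\eta$ small.

Let $r_*$ be the smallest radius in $[r_\xi,1]$ with $T(r_*)>r_*^\eta$, or $r_*=1$ if there is none. Summing over radii gives, uniformly in $\xi\in[0,1]$,

$$\Pr(r_*\le r)\le Cr^M.\tag{3.3}$$

In particular $r_*>0$ almost surely at $\xi=0$. By construction, $S_{\hat x}(r_\xi,r_*)\le C$ for every center $P$.

### B. Scales below the cutoff

Let $\xi>0$ and fix an integer $d\ge2/\eta$. By (2.3), all moments of

$$W=\xi^{d+2}\max|\zeta^{(d+1)}|$$

are bounded uniformly in $\xi$. Let $r_1$ be the largest radius not exceeding $r_\xi/(1+W)$, and let $\sum_{j\le d}c_j(x-x_P)^j$ be the Taylor polynomial of $\zeta$ at $x_P$. For $|x-x_P|\le r\le r_1$ its error is at most

$$W\xi^{-d-2}r^{d+1}\le Wr(r/r_\xi)^d\le r^2/r_1.$$

Introduce the slope and a measure of nonlinearity,

$$p=|c_1|,\qquad N(r)=\max_{2\le j\le d}|c_j|r^{j-1}.$$

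Note that $N(2r)\ge2N(r)$.

Remez's inequality [16] states that a polynomial of degree $d$ bounded by $b_0$ on a subset $Y$ of an interval $I$ is bounded by $b_0(4|I|/|Y|)^d$ on $I$. The Taylor polynomial minus $z_P$ is bounded by $2r$ on $Y$. Its maximum on $|x-x_P|\le r$ is at least $c\,r\max(p,N(r))$. Therefore

$$\mu_{\hat x}(r)\le C\max(p,N(r))^{-1/d},\qquad r\le r_1.\tag{3.4}$$

Comparison with the tangent line at $x_P$, whose normal we call $\hat n$, gives instead

$$\mu_{\hat n}(r)\le C[N(r)+r/r_1],\qquad r\le r_1.\tag{3.5}$$

Let $r_2\le r_1$ be the largest radius with $N(r_2)\le1$. Above $r_2$ we have $N(r)\ge r/2r_2$, and below it $N(r)\le r/r_2$. Both sums are thus geometric:

$$S_{\hat x}(r_2,r_1)+S_{\hat n}(0,r_2)\le C.\tag{3.6}$$

This holds whatever the coefficients $c_j$, so degenerate points of the profile need no separate treatment.

### C. The largest enhancement

By (2.6), $\|\nabla u\|_{r_*}\le CU/r_*$. Equation (2.10) carries this bound down to $r_\xi$. The passage from $r_\xi$ to $r_1$ costs at most the ratio of the radii, which is below $2(1+W)$. Two more applications of (2.10), with (3.6), carry the bound to arbitrarily small disks. For $\xi=0$ the first application suffices, and we set $W=0$. Lebesgue's differentiation theorem now gives

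$$\sigma_{\max}\le C\,(1+h)(1+W)^2\,r_*^{-2}.\tag{3.7}$$

Given $q$, take $M>4q$ in (3.3) and apply the Cauchy–Schwarz inequality. This proves the first part of our main result.

**Result 1 (saturation).** *For every $q>0$,*

$$\sup_{0\le\xi\le1}\langle\sigma_{\max}^q\rangle<\infty.\tag{3.8}$$

*On the fractal, $\xi=0$, the electric field is almost surely bounded, and $\mathcal D$ and $\mathcal E$ are Hölder continuous throughout the plane.*

For the last assertion, note that $\Gamma(r)\le C(Gr^{\eta\gamma}+rU)$ when $e=\hat x$ and $r<r_*$. Iterating (2.9) gives $\Phi(r)\le C'r^\lambda$ at every center, with $\lambda>0$ and $C'$ depending on the realization. This is Campanato's criterion for the Hölder continuity of $V$ [15].

### D. Line shape of the hot spots

In this subsection $\mathcal D$ and $\mathcal E$ denote the continuous fields of the fractal, evaluated at $(x,\zeta_0(x))$. They determine the surface field at small $\xi$.

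At a stationary point of $\zeta_\xi$, let $\rho=1/|\zeta_\xi''|$ be the radius of curvature. Fix $b$ with $(3-H)/2<b<2-H$, and call the point *regular* if $\rho\le\xi^b$. Since $\zeta'$ and $\zeta''$ are independent at a given point, Rice's formula [14] shows that irregular points account for a fraction

$$1-\exp[-\xi^{-2b}/(2\,\mathrm{Var}\,\zeta'')]=O(\xi^{2(2-H-b)})\to0$$

of the mean number of stationary points.

**Result 2 (line shape).** *As $\xi\to0$, the following hold with errors that tend to zero in probability, uniformly over the points $x$ concerned.*

*On the flanks, where $|\zeta_\xi'(x)|$ exceeds any prescribed diverging function of $\xi$,*

$$\sigma_n\simeq|\mathcal D|^2,\qquad\sigma_t\simeq|\mathcal E|^2.\tag{3.9}$$

*At abscissa $x+\rho y$, with $x$ a regular crest and $y$ fixed,*

$$\sigma_n\simeq\frac{|\epsilon\mathcal E+y\mathcal D|^2}{1+y^2},\qquad\sigma_t\simeq\frac{|\mathcal D/\epsilon-y\mathcal E|^2}{1+y^2}.\tag{3.10}$$

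*At abscissa $x+\rho y$, with $x$ a regular trough and $y$ fixed,*

$$\sigma_n\simeq\frac{|\mathcal E-y\mathcal D|^2}{1+y^2},\qquad\sigma_t\simeq\frac{|\mathcal D+y\mathcal E|^2}{1+y^2}.\tag{3.11}$$

*Reduction to one sequence.* By (2.3) with large $q$, $\xi^{2b}\max|\zeta'''|\to0$ in probability. The variables $h$, $W$ and $1/r_*$ are bounded in probability. Suppose that one of the statements failed. After passing to a subsequence, it would then fail with positive probability along a sequence $\xi\to0$ for which:

- $h$, $W$ and $1/r_*$ stay bounded;
- $\zeta_\xi\to\zeta_0$ uniformly and $\xi^{2b}\max|\zeta'''|\to0$;
- the surface points $P_\xi$ in question converge to a point $P_0$.

It suffices to treat such a sequence, and constants may now depend on it. By (3.7), $G$ stays bounded. We center the disks at $P_\xi$, and let $A$ be the value of $V$ for the fractal at $P_0$.

At a fixed small radius $R$, the continuity shown in Sec. II C and Result 1 give $\limsup\|V-A\|_R\le CR^\lambda$. Apply (2.11) from $R$ to $r_\xi$, where $S_{\hat x}\le CR^{\eta\gamma}$, and then let $R\to0$. Since $r_\xi/r_1$ is bounded,

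$$\|V-A\|_{r_1}\to0.\tag{3.12}$$

*Flanks.* Here $p\to\infty$. Let $r_3\le r_1/p$ be the largest radius with $N(r_3)\le1/p$. At most $C\ln p$ radii between $r_3$ and $r_1$ have $N\le p$. Equations (3.4) and (3.5) therefore give

$$S_{\hat x}(r_3,r_1)\le Cp^{-\gamma/d}\ln p,\qquad S_{\hat n}(0,r_3)\le Cp^{-\gamma}.$$

If $\hat n$ is oriented close to $\hat x$, then $|V^{\hat n}-V|\le CG/p$. Two applications of (2.11), starting from (3.12), show that $V^{\hat n}(P_\xi)\to A$. This is (3.9).

*Crests.* Now $\rho/r_1\to0$, because $b>1+\eta$, and $N(r)\ge r/2\rho$. By (2.11), (3.4) and (3.12), for fixed $\Lambda\geq1$,

$$\limsup\|V-A\|_{\Lambda\rho}\le C\Lambda^{-\gamma/d}.\tag{3.13}$$

Magnify the plane by $1/\rho$ about $P_\xi$. The profile converges locally in $C^2$ to $z=-x^2/2$. The functions $[u-u(P_\xi)]/\rho$ have bounded gradients. A subsequence therefore converges, strongly in local $H^1$ by Caccioppoli's inequality, to a solution $w$ of $\nabla\cdot(a\nabla w)=0$ for this parabola. By (3.13), its field $V$ tends to $A$ in the rms sense on large disks.

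One such solution is the parabolic limit of the classical solution for an ellipse. Let $a_i$ and $a_o$ be the values of $a$ inside and outside the parabola. Put $z+\frac12+ix=(s_1+is_2)^2$, so that the parabola is $s_1=1/\sqrt2$, and set

$$w_{\rm in}=A_1x/a_i+A_2z,$$

$$w_{\rm out}=A_1\Big[\frac x{a_o}+\sqrt2\Big(\frac1{a_i}-\frac1{a_o}\Big)s_2\Big]+A_2\Big[z+\Big(\frac{a_i}{a_o}-1\Big)(\sqrt2s_1-1)\Big].\tag{3.14}$$

Both functions are harmonic. They agree on the parabola, where $a\,\partial w/\partial s_1=2s_2A_1+\sqrt2a_iA_2$ from either side. The gradients of $s_1$ and $s_2$ vanish at infinity, so $V\to A$.

This solution is unique up to a constant. Indeed, the parabola has $\mu_{\hat x}(r)\le Cr^{-1/2}$. Applying (2.10) with $k=0$ and $R\to\infty$ to the difference of two solutions shows that its gradient vanishes.

It remains to pass to values on the surface. Center the disks at the surface point with abscissa $x+\rho y$, where $\mu_{\hat n}(r)\le Cr/\rho$ for $r\le\rho$. Apply (2.11) between radii $0$ and $\Lambda\rho$, with the value of $V^{\hat n}$ given by (3.14) at that point as the constant vector. Letting first $\xi\to0$ and then $\Lambda\to0$ shows that the surface values converge to those of (3.14).

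The field on the metal side is thus $(\mathcal D/\epsilon,\mathcal E)$. Projecting it on the normal $(y,1)/\sqrt{1+y^2}$ and on the tangent, and multiplying the normal part by $\epsilon$, gives (3.10).

*Troughs.* The argument is the same with $z$ reversed. The uniform field now lies in the dielectric and equals $(\mathcal D,\mathcal E)$. This gives (3.11) and completes the proof.

At a trough the total FE, $|\mathcal D|^2+|\mathcal E|^2$, is the same as on the flanks. At the apex of a crest, by contrast,

$$\sigma_n\simeq|\epsilon|^2|\mathcal E|^2,\qquad\sigma_t\simeq|\mathcal D|^2/|\epsilon|^2.$$

For a good metal, wherever $|\epsilon\mathcal E|\gg|\mathcal D|$, the crest carries a normally polarized hot spot with a Lorentzian core of half-width $\rho$. This agrees qualitatively with the hot spot displayed in Ref. [2], which sits on a peak and is normally polarized. In the limit, sharpening a crest narrows its hot spot without making it brighter.

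## IV. STATISTICAL PROPERTIES OF THE FE

### A. Probability distribution

By (3.8), $\Pr(\sigma_{\max}>t)$ decays faster than any power of $t$, uniformly in the cutoff. The same follows for the surface FE. The long tail seen in Ref. [2] therefore cannot be asymptotically a power law in the present model. On the fractal we can say more.

**Result 3 (tail).** *Let $\xi=0$. For every $\tau<2(1-H)/(1+3H)$,*

$$\Pr(\sigma_{\max}>t)\le C\exp(-ct^\tau).\tag{4.1}$$

*If $|\epsilon|\ne1$, there is also a finite $\tau'$ such that, for $t\ge1$,*

$$\Pr(\sigma_{\max}>t)\ge\exp(-Ct^{\tau'}).\tag{4.2}$$

*Upper bound.* At $\xi=0$ all nonzero frequencies are allowed in (3.2). We take for $\psi$ a fixed smooth bump of zero mean, scaled to vanish for $|x-x_i|\ge\Delta$. This gives $s=c\Delta^H$, with $c$ independent of $m$. The bound (3.1) becomes

$$Cr^{-1-\eta}(Cm^Hr^{H\kappa})^m,\qquad\kappa=[1-H-(1+H)\eta]/H.$$

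Choosing $m=\lfloor cr^{-\kappa}\rfloor$ and summing over radii, we find $\Pr(r_*\le r)\le C\exp(-cr^{-\kappa})$. By (3.7), for any $t_1\ge1$,

$$\Pr(\sigma_{\max}>t)\le C\exp(-ct_1^2)+C\exp[-c(t/t_1)^{\kappa/2}].$$

The choice $t_1=t^{\kappa/(4+\kappa)}$ gives the exponent $2\kappa/(4+\kappa)$. As $\eta\to0$ this tends to $2(1-H)/(1+3H)$, which proves (4.1).

*Lower bound.* We let the fractal imitate a shallow wedge. Consider the triangle wave $z=|x|\tan\varphi$, $|x|\le1/2$, with coefficient $a^\varphi$. Use polar coordinates $(\varrho,\vartheta)$, with $\vartheta$ measured from the downward axis, and put $\vartheta_0=\pi/2+\varphi$. Define $w=\varrho^{-\nu}f(\vartheta)$ by

$$f=\frac{\epsilon\cos\nu\vartheta}{\sin\nu\vartheta_0}\quad(|\vartheta|<\vartheta_0),\qquad f=-\frac{\cos\nu(\pi-|\vartheta|)}{\sin\nu(\pi-\vartheta_0)}\quad(|\vartheta|>\vartheta_0).$$

In $0<\varrho<1/2$ this solves $\nabla\cdot(a^\varphi\nabla w)=0$ provided that $\epsilon\cot\nu\vartheta_0+\cot\nu(\pi-\vartheta_0)=0$ [6]. By the implicit function theorem there is a root

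$$\nu=1-\frac{2\varphi}\pi\,\frac{\epsilon-1}{\epsilon+1}+O(\varphi^2).$$

Since $|\epsilon|\ne1$, a small $\varphi$ of suitable sign gives $0<\mathrm{Re}\,\nu<1$.

Let $\chi_R$ be a fixed smooth radial cutoff, scaled to equal 1 on $B_{R/2}$ and 0 outside $B_R$. Define

$$I_R=\int a^\varphi(u\nabla w-w\nabla u)\cdot\nabla\chi_R.$$

Let $u$ belong to a profile within uniform distance $r\ll R$ of the triangle wave, and put $\chi=\chi_R-\chi_r$. Testing (2.2) with $w\chi$, and the equation for $w$ with $u\chi$, gives

$$I_R+k^2\int uw\chi=I_r+\int(a-a^\varphi)\nabla u\cdot\nabla(w\chi).\tag{4.3}$$

The angular equation implies $\int a^\varphi f\,d\vartheta=0$, so $u$ may be replaced by $u-u(0)$ in $I_r$. Hence $|I_r|\le CGr^{1-\mathrm{Re}\,\nu}$. The last integral in (4.3) extends over a band of height $2r$ about the wedge. Its modulus is at most

$$CGr\int_{r/2}^R\varrho^{-1-\mathrm{Re}\,\nu}d\varrho\le CGr^{1-\mathrm{Re}\,\nu}.$$

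On the left of (4.3), the second term is $O(R)$ uniformly in small $\varphi$ and $r$. For the flat surface and $\varphi=0$ we have $w=\cos\vartheta/a\varrho$, and

$$u=u(0)+x\,\partial_xu(0)-i\beta_0(1-R_0)z/a+O(\varrho^2),$$

where $R_0$ is the Fresnel coefficient and $|R_0|<1$. Direct integration gives

$$I_R=i\pi(1+\epsilon)\beta_0(1-R_0)+O(R),$$

whose leading term is nonzero. Fix $R$ small, and then $\varphi$ small. By the continuity shown in Sec. II C, the left side of (4.3) stays away from zero for all small $r$. Consequently

$$G\ge cr^{-(1-\mathrm{Re}\,\nu)}.$$

Vertical shifts of the profile do not affect $\sigma_{\max}$. The triangle wave has Fourier coefficients $O(n^{-2})$, so after removal of its mean it belongs to the Cameron–Martin space of (2.1). Two standard Gaussian facts now apply [17]. An increment variance at most $C|x-x'|^{2H}$ implies $\Pr(h<r)\ge\exp(-Cr^{-1/H})$. Centering the ball at a fixed Cameron–Martin function reduces its probability by at most a constant factor. This proves (4.2), with $\tau'=1/[2H(1-\mathrm{Re}\,\nu)]$.

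Thus almost every fractal has a finite largest FE, although no ceiling is common to all realizations. For $H=0.1$, the value used in Ref. [2], Eq. (4.1) holds for every $\tau<18/13$. The tail is then lighter than exponential.

### B. Average and fluctuations

At a fixed abscissa, $\zeta_\xi'(x)$ is a Gaussian variable whose variance diverges. The point therefore lies on a flank with probability tending to one, and (3.9) gives convergence in probability of $\sigma_n$ and $\sigma_t$. By (3.8), all their powers are uniformly integrable. We obtain the following.

**Result 4 (limit statistics).** *For fixed $x$, as $\xi\to0$,*

$$(\sigma_n,\sigma_t)\to(|\mathcal D|^2,|\mathcal E|^2)\big|_{(x,\zeta_0(x))}\tag{4.4}$$

*in $q$th mean for every $q\ge1$. The distribution of the surface FE converges, and its average, its standard deviation and all its higher moments have finite limits that do not depend on the filter $F$.*

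The law of the surface FE is independent of $x$, so these are also the statistics of a point chosen uniformly along the period. The limit is set entirely by the flanks: the crest hot spots become too narrow to contribute to any moment.

By the Cauchy–Schwarz inequality, the same convergence holds for the EM Raman factor ${\cal G}_{EM}=\sigma(\omega)\sigma(\omega_R)$, provided that the hypotheses of Sec. II A hold at both frequencies. There is no need to assume that the two enhancements are equal.

## V. CONCLUSIONS

We have determined what happens to the hot spots of Ref. [2] when the roughness is continued to arbitrarily small scales. Their growth with decreasing cutoff [3] cannot go on indefinitely. All moments of the largest FE remain bounded, even at the metal surface itself, where geometry-independent limits [7,8] diverge. The surface statistics converge to those of two continuous fields on the fractal. The same two fields fix the height, polarization and line shape of the hot spots at regular crests. For 1D substrates, adding ever finer self-affine roughness is therefore not a route to unlimited SERS gain.

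The scope of these results should be kept in mind.

- We used a plane wave and the periodic Gaussian ensemble (2.1), whereas Ref. [2] used a finite beam and spline-interpolated profiles.
- We have not evaluated the constants, which may be very large for a metal with low loss. The cutoff at which saturation sets in is thus not determined. It could lie below the scale at which a local dielectric function ceases to apply.
- The exponents $\tau$ and $\tau'$ do not match, and the exact tail exponent remains open.
- The proof depends on the surface being one-dimensional. A magnified two-dimensional self-affine surface consists of columns with fractal cross sections rather than sheets, and it may behave differently.

## References

1. S. Nie and S. R. Emory, Science **275**, 1102 (1997); K. Kneipp *et al.*, Phys. Rev. Lett. **78**, 1667 (1997).
2. J. A. Sánchez-Gil, J. V. García-Ramos, and E. R. Méndez, Phys. Rev. B **62**, 10515 (2000); arXiv:cond-mat/0003291.
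3. J. A. Sánchez-Gil, J. V. García-Ramos, and E. R. Méndez, Opt. Lett. **26**, 1286 (2001); arXiv:cond-mat/0108370.
4. M. I. Stockman, L. N. Pandey, L. S. Muratov, and T. F. George, Phys. Rev. Lett. **72**, 2486 (1994).
5. E. C. Le Ru, P. G. Etchegoin, and M. Meyer, J. Chem. Phys. **125**, 204701 (2006).
6. J. Meixner, IEEE Trans. Antennas Propag. **20**, 442 (1972); J. B. Andersen and V. V. Solodukhov, *ibid.* **26**, 598 (1978).
7. J. Michon, M. Benzaouia, W. Yao, O. D. Miller, and S. G. Johnson, arXiv:1909.00202.
8. P. Chao, I. M. Hammond, and S. G. Johnson, arXiv:2502.09821.
9. M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, Arch. Ration. Mech. Anal. **96**, 81 (1986); H. Dong, *ibid.* **205**, 119 (2012).
10. Y. Y. Li and M. Vogelius, Arch. Ration. Mech. Anal. **153**, 91 (2000); Y. Y. Li and L. Nirenberg, Commun. Pure Appl. Math. **56**, 892 (2003).
11. H. Dong and L. Xu, arXiv:1903.09914.
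12. Y. Achdou and T. Deheuvels, arXiv:1506.06674.
13. S. M. Berman, Indiana Univ. Math. J. **23**, 69 (1973); Y. Xiao, Probab. Theory Relat. Fields **109**, 129 (1997).
14. R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007).
15. N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963); M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983), Chaps. III and V.
16. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Chap. 5.
17. W. V. Li and Q.-M. Shao, in *Stochastic Processes: Theory and Methods*, Handbook of Statistics Vol. 19 (Elsevier, 2001), p. 533.
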